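\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bM}{\mathsf{M}}
\newcommand{\bN}{\mathsf{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Irr}{\mathrm{Irr}}

\title{Graph products of operator algebras through cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Caspers and Fima on graph products of von Neumann algebras and quantum groups: the decomposition as an amalgamated free product, and the permanence of II$_1$ factors, the Haagerup property and Rapid Decay. The starting point is that every graph product Hilbert space is the $\ell^2$-space of a graph product of groups.
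\end{abstract}

\maketitle

\section*{Introduction}

\noindent Graph products interpolate between free and direct products. One object is placed at each vertex of a simplicial graph, and two objects are made to commute when their vertices are joined. For groups the construction is due to Green \cite{Gr}. It entered non-commutative probability through M\l otkowski \cite{Ml}, see also \cite{SW}. Caspers and Fima \cite{CF} developed it for operator algebras and quantum groups, and later structure theory such as \cite{CdS,Kl} is built on their results.

\medskip

\noindent In this paper we reprove the three theorems announced in the introduction of \cite{CF}. We assume no result on graph products of operator algebras, not even their existence. There are two tools. The first is to put an arbitrary group law on an orthonormal basis of each vertex Hilbert space. The commutation relations for the left and right actions, which take several pages of case analysis in \cite{CF}, can then be read off from cosets and double cosets. The second is a normal ordering formula, proved by sorting. It yields the conditional expectations, the completely positive maps, the states on quantum groups and the Rapid Decay estimate.

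\begin{thm}\label{A}
Let $\bM$ be the graph product, over a simplicial graph $\Gamma$, of von Neumann algebras $\bM_v$ with faithful normal states. Fix a vertex $v$ and let $\bM_1$, $\bM_2$, $\bN$ be the graph products over $\Star(v)$, $\Gamma\setminus\{v\}$, $\Link(v)$. The inclusions extend to a state-preserving isomorphism $\bM_1\star_\bN\bM_2\simeq\bM$.
\end{thm}

\noindent In \cite{CF} freeness over $\bN$ is checked inside $\bM$. This takes an induction, because an alternating product need not be reduced. We argue in the opposite direction, inside $\bM_1\star_\bN\bM_2$, where a reduced operator is visibly an alternating product.

\begin{thm}\label{B}
Let $\bM$ be as above, with $\Gamma$ non-empty and possibly infinite.
\begin{enumerate}
\item $\bM$ has the Haagerup property if and only if every $\bM_v$ has it.
\item If every $\bM_v$ is a II$_1$ factor, taken with its trace, then $\bM$ is a II$_1$ factor.
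\end{enumerate}
\end{thm}

\noindent Our proof of (2) uses neither Theorem \ref{A} nor the intertwining theorem of Ioana, Peterson and Popa, on both of which \cite{CF} relies.

\begin{thm}\label{C}
Let $\bG$ be the graph product of compact quantum groups $\bG_v$ over $\Gamma$.
\begin{enumerate}
\item $\widehat\bG$ has the Haagerup property if and only if every $\widehat\bG_v$ has it.
\item If $\Gamma$ is finite and each $\widehat\bG_v$ is either a discrete group with Rapid Decay (RD) or has polynomial growth, then $\widehat\bG$ has (RD).
\item If $\Gamma$ is finite without edges and every $\widehat\bG_v$ has (RD), then $\widehat\bG$ has (RD).
\end{enumerate}
\end{thm}

\noindent Several ingredients are taken from earlier work. The splitting into creation, diagonal and annihilation operators is due to Ricard and Xu \cite{RX} for free products. For graph products, versions of the normal ordering formula appear in the Rapid Decay section of \cite{CF} and in \cite{CKL,Kl}. Compressing a product of Stinespring dilations goes back to \cite{Ch,BD}, and other treatments of completely positive maps on graph products are \cite{CF,At,Bo}. The double coset decomposition is a simple case of the bimodule computations in \cite{CdS}. The damping argument for the Haagerup property follows \cite{Boca,DFSW,CF}. The row and column estimate for (RD) is modelled on \cite{Ha,RX}, and the reduction to cliques and the estimates on cliques follow \cite{Jo,CHR,CF}. What we contribute is the group model, the reversed proof of Theorem \ref{A}, and the short route from normal ordering to the permanence results.

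\medskip

\noindent Apart from textbook material we quote Green's normal form theorem, and some facts about the Haagerup property and (RD) of a \emph{single} algebra or quantum group. They are stated where they are needed, and are also used in \cite{CF}.

\subsection*{Structure of this paper}
Section \ref{S1} contains the combinatorics. Section \ref{S2} constructs graph products and proves Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Sections \ref{S3} and \ref{S4}.

\subsection*{General notation}
We write $V$ for the vertex set of $\Gamma$ and identify subsets of $V$ with full subgraphs. $\Link(v)$ is the set of vertices joined to $v$, and $\Star(v)=\Link(v)\cup\{v\}$. A clique is a possibly empty set of pairwise joined vertices. We abbreviate unital completely positive to ucp.

\section{Preliminaries}\label{S1}

\noindent A \emph{shuffle} of a word $(v_1,\dots,v_n)$ in $V$ is a sequence of interchanges of consecutive letters that are joined in $\Gamma$. It never changes the order of the occurrences of one vertex. A word is \emph{reduced} if no shuffle makes two equal letters consecutive. Equivalently, any two occurrences of a vertex $v$ are separated by a letter outside $\Star(v)$.

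Let $G$ be the graph product of groups $G_v$, that is, their free product modulo the relations $[G_v,G_w]=e$ for $v,w$ joined. Green's normal form theorem \cite[Theorem 3.9]{Gr} states that every $g\in G$ has a \emph{reduced expression}
\[
g=h_1\cdots h_n,\qquad n\geq0,\quad h_i\in G_{v_i}\setminus\{e\},\quad (v_1,\dots,v_n)\text{ reduced},
\]
and that it is unique up to shuffles. We call $n$ the length of $g$. We say that $g$ \emph{starts with} $v$ if a letter from $G_v$ can be shuffled to the front, that is, if it is preceded only by letters at vertices of $\Link(v)$. \emph{Ends with} is defined symmetrically. Two distinct vertices with which $g$ starts are joined. The concatenation of reduced expressions for $g$ and $g'$ is reduced unless $g$ ends with a vertex with which $g'$ starts.

For $\Lambda\subset V$ the groups $G_v$, $v\in\Lambda$, generate a copy $G_\Lambda$ of the graph product over $\Lambda$. Let $R_\Lambda$ be the set of elements of $G$ that start with no vertex of $\Lambda$, and put $R_v=R_{\{v\}}$.

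\begin{lem}\label{cosets}
\begin{enumerate}
\item Every $g\in G$ is uniquely $hr$ with $h\in G_\Lambda$ and $r\in R_\Lambda$. It starts with $v\in\Lambda$ if and only if $h$ does.
\item Every double coset $G_vgG_w$ contains an element $r$ such that either
\begin{enumerate}
\item no element of $rG_w$ starts with $v$, and no element of $G_vr$ ends with $w$; or
\item $v=w$ and $r\in G_{\Link(v)}$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(1) A shortest element $r$ of $G_\Lambda g$ lies in $R_\Lambda$, so the concatenation $hr$ is reduced for every $h\in G_\Lambda$. A letter at a vertex of $\Lambda$ that can be shuffled to the front of $hr$ cannot come from $r$. This gives the second claim. It also shows that $r$ is the only element of $R_\Lambda$ in the coset.

(2) A shortest element $r$ of the double coset neither starts with $v$ nor ends with $w$. If $rk$ starts with $v$ for some $k\in G_w$, the letter responsible must be $k$, and (b) holds. The case of $G_vr$ is symmetric.
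\end{proof}

\section{Graph products of operator algebras}\label{S2}

\subsection{The graph product Hilbert space}\label{Hilb}

Let $\cH_v$ be Hilbert spaces with unit vectors $\xi_v$, and let $\cH_v^\circ=\cH_v\ominus\bC\xi_v$. Choose an orthonormal basis of $\cH_v$ containing $\xi_v$. There are groups of every non-zero cardinality, so we may index this basis by a group $G_v$. Thus $\cH_v=\ell^2(G_v)$ and $\xi_v=\delta_e$. Put
\[
\cH=\ell^2(G),\qquad \Omega=\delta_e .
\]
By Lemma \ref{cosets}(1) we have $\cH=\cH_v\ot\ell^2(R_v)$. For $x\in\cB(\cH_v)$ let $\lambda_v(x)=x\ot1$ in this decomposition. Define $\rho_v(x)$ in the same way from the cosets $rG_v$, where $r$ does not end with $v$.

Sending $\delta_{h_1\cdots h_n}$ to $\delta_{h_1}\ot\dots\ot\delta_{h_n}$ identifies $\cH$ with
\[
\bC\Omega\oplus\bigoplus\cH_{v_1}^\circ\ot\dots\ot\cH_{v_n}^\circ ,
\]
where the sum is over one non-empty reduced word from each shuffle class. This is the Hilbert space of \cite{CF}, and $\lambda_v,\rho_v$ are the representations defined there. None of these objects depends on the group laws.

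We usually write $x$ for $\lambda_v(x)$. Call $a\in\cB(\cH_v)$ \emph{centred} if $\langle a\xi_v,\xi_v\rangle=0$. A \emph{reduced operator} is a product $a_1\cdots a_n$, $n\geq1$, of centred $a_i\in\cB(\cH_{v_i})$ along a reduced word. Since $(v_2,\dots,v_n)$ does not start with $v_1$, induction gives
\begin{equation}\label{vac}
a_1\cdots a_n\Omega=a_1\xi_{v_1}\ot\dots\ot a_n\xi_{v_n}\perp\Omega .
\end{equation}

\begin{prop}\label{comm}
\begin{enumerate}
\item Let $\cH_\Lambda$ and $\lambda_v^\Lambda$ be constructed from $\Lambda\subset V$. Then $\cH=\cH_\Lambda\ot\ell^2(R_\Lambda)$ and $\lambda_v(x)=\lambda_v^\Lambda(x)\ot1$ for $v\in\Lambda$. If $\Lambda$ is a finite clique, then $\cH_\Lambda=\bigotimes_{v\in\Lambda}\cH_v$ and $\lambda^\Lambda_v$ acts on the leg $\cH_v$. In particular $\lambda_v$ and $\lambda_w$ commute when $v,w$ are joined.
\item For any $v,w\in V$, the space $\cH$ is a direct sum of blocks of two kinds:
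\begin{enumerate}
\item $\cH_v\ot\cH_w$, on which $\lambda_v(x)=x\ot1$ and $\rho_w(y)=1\ot y$;
\item (only if $v=w$) $\cH_v$, on which $\lambda_v(x)=x$ and $\rho_v(y)=y$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Lemma \ref{cosets}(1), together with $G_\Lambda=\prod_{v\in\Lambda}G_v$ for a finite clique. In (2) the blocks are the spaces $\ell^2(G_vrG_w)$ of Lemma \ref{cosets}(2). In case (a) identify $\delta_{hrk}$ with $\delta_h\ot\delta_k$, which is legitimate because $rk\in R_v$. In case (b) identify $\delta_{hr}=\delta_{rh}$ with $\delta_h$.
\end{proof}

\subsection{Normal ordering}

Let $p_v$ be the projection onto $\bC\xi_v$ and $P_v=\lambda_v(p_v^\perp)$. Then $P_v$ projects onto the span of the $\delta_g$ such that $g$ starts with $v$. Hence $P_vP_w=0$ if $v,w$ are distinct and not joined. A centred $a\in\cB(\cH_v)$ is the sum of
\[
a^+=p_v^\perp ap_v,\qquad a^0=p_v^\perp ap_v^\perp,\qquad a^-=p_vap_v^\perp .
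\]
Attach signs $\epsilon_1,\dots,\epsilon_n\in\{+,0,-\}$ to the letters of a reduced word. Call $\epsilon$ \emph{admissible} if some shuffle sorts the signs into the order $+\cdots+\,0\cdots0\,-\cdots-$, and the letters of sign $0$ are distinct and form a clique. This depends only on the word and the signs.

\begin{lem}\label{order}
Every reduced operator satisfies $a_1\cdots a_n=\sum_{\epsilon\text{ admissible}}a_1^{\epsilon_1}\cdots a_n^{\epsilon_n}$.
\end{lem}

\begin{proof}
Expand the product and take a non-zero term. Suppose that two consecutive factors, at vertices $v$ and $w$, have signs in $\{0,-\}\times\{+,0\}$. Then $P_vP_w$ may be inserted between them. As the word is reduced, $v\neq w$, so $v$ and $w$ are joined. Interchanging the two factors is therefore a shuffle and does not change the term. Such interchanges sort the signs. After that they permute the factors of sign $0$ arbitrarily, so any two of these sit at joined vertices.
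\end{proof}

Now let $\xi_v\in\cH_v\subset\cK_v$, with orthogonal projections $Q_v:\cK_v\to\cH_v$. Extend the basis of $\cH_v$ to one of $\cK_v$ and form the graph product $\cK$. Then $\cH\subset\cK$ is spanned by the reduced expressions in the letters of the smaller bases. Let $Q:\cK\to\cH$ be the orthogonal projection.

\begin{prop}\label{compress}
If $a_1\cdots a_n$ is a reduced operator on $\cK$ and $b_i=Q_{v_i}a_i|_{\cH_{v_i}}$, then $Qa_1\cdots a_n|_\cH=b_1\cdots b_n$.
\end{prop}

\begin{proof}
For a finite clique $C$, the decomposition of $\cK$ in Proposition \ref{comm}(1) restricts to that of $\cH$. So $Q=(\bigotimes_{v\in C}Q_v)\ot Q'$ for a projection $Q'$. Hence a product of operators $a_i^0$ at the vertices of $C$ compresses to the product of the $b_i^0$.

Take $C=\{v_i\}$. Since $a_i^-$ maps $\cK_{v_i}$ into $\bC\xi_{v_i}$, we get $a_i^-|_\cH=b_i^-$. Applying this to $a_i^*$ and taking adjoints gives $Qa_i^+=b_i^+Q$. So each admissible term of $a_1\cdots a_n$, once sorted, compresses to the corresponding term of $b_1\cdots b_n$. Now apply Lemma \ref{order} on both spaces.
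\end{proof}

\subsection{The graph product of von Neumann algebras}

Let $\bM_v$ act on the GNS space $(\cH_v,\xi_v)$ of a faithful normal state $\omega_v$. The \emph{graph product} $\bM$ is the von Neumann algebra generated by the $\lambda_v(\bM_v)$, with the state $\omega=\langle\,\cdot\,\Omega,\Omega\rangle$. By \eqref{vac}, $\Omega$ is cyclic and $\omega$ vanishes on reduced operators.

The \emph{algebraic graph product} of unital $*$-algebras with states is the universal unital $*$-algebra that they generate subject to commutation along edges. It is spanned by $1$ and the reduced operators. Indeed, in a product of generators write each factor as a scalar plus a centred element. If the word is not reduced, shuffle two equal letters together and multiply them. Then use induction on the number of factors.

\begin{prop}\label{expect}
The state $\omega$ is faithful. For $\Lambda\subset V$, the algebras $\bM_v$, $v\in\Lambda$, generate a copy $\bM_\Lambda$ of the graph product over $\Lambda$. There is a normal $\omega$-preserving conditional expectation onto $\bM_\Lambda$ that kills every reduced operator with a letter outside $\Lambda$.
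\end{prop}

\begin{proof}
By Proposition \ref{comm}(2), $\rho_w(\bM_w')\subset\bM'$ for all $w$. As $\xi_w$ is cyclic for $\bM_w'$, the mirror image of \eqref{vac} shows that $\Omega$ is cyclic for $\bM'$. So $\omega$ is faithful. The second claim is Proposition \ref{comm}(1). The expectation is the compression to $\cH_\Lambda$: apply Proposition \ref{compress} to the subspaces $\cH_v$ for $v\in\Lambda$ and $\bC\xi_v$ for $v\notin\Lambda$.
\end{proof}

\begin{lem}\label{unique}
Let $\widetilde\bM$ be a von Neumann algebra generated by the images of normal unital $*$-homomorphisms $\pi_v:\bM_v\to\widetilde\bM$ that commute along edges. Let $\widetilde\omega$ be a normal state on $\widetilde\bM$ with $\widetilde\omega(\pi_{v_1}(a_1)\cdots\pi_{v_n}(a_n))=0$ for all reduced $a_1\cdots a_n$. Then there is a normal $*$-homomorphism $\theta$ of $\widetilde\bM$ onto $\bM$ with $\theta\pi_v=\lambda_v$ and $\omega\theta=\widetilde\omega$.
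\end{lem}

\begin{proof}
The algebraic graph product has weakly dense image in both algebras, and the two states pull back to the same functional on it. So the GNS representation $\theta$ of $\widetilde\omega$ can be realized on $(\cH,\Omega)$, with $\theta\pi_v=\lambda_v$.
\end{proof}

\subsubsection{The amalgamated free product decomposition}

Recall, for instance from \cite{Ue}, that $\bM_1\star_\bN\bM_2$ is generated by $\bM_1$ and $\bM_2$. It has a faithful normal conditional expectation $E$ onto $\bN$ that extends the given ones, here those of Proposition \ref{expect}. Moreover $E$ kills every product whose factors come alternately from $\bM_1\cap\ker E$ and $\bM_2\cap\ker E$.

\begin{proof}[Proof of Theorem \ref{A}]
We apply Lemma \ref{unique} to $\bM_1\star_\bN\bM_2$ and $\widetilde\omega=\omega\circ E$. Every edge lies in $\Star(v)$ or in $\Gamma\setminus\{v\}$, so the commutation relations hold. Cut a reduced operator at its letters $v$:
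\[
a=x_0a_1x_1\cdots a_mx_m .
\]
Here the $a_i\in\bM_v$ are centred, and each $x_i$ is $1$ or a reduced operator in $\bM_2$. If $m=0$, then $\widetilde\omega(a)=\omega(x_0)=0$.

Let $m\geq1$. We have $E(a_i)=0$. For $0<i<m$ the operator $x_i$ has a letter outside $\Link(v)$, because the word is reduced, and so $E(x_i)=0$. Each of $x_0$ and $x_m$ lies in $\bN$ or in $\ker E$. Thus, up to outer factors from $\bN$, the operator $a$ is an alternating product, and $E(a)=0$.

The map $\theta$ of Lemma \ref{unique} is injective because $\widetilde\omega$ is faithful.
\end{proof}

\begin{rmk}
The same argument decomposes the reduced graph product of C$^*$-algebras with GNS-faithful states. The expectations again come from Proposition \ref{compress}, and $\theta$ is injective because $\widetilde\omega$ is GNS-faithful.
\end{rmk}

\subsubsection{Factoriality}

\begin{proof}[Proof of Theorem \ref{B}(2)]
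For $a\in\bM_v$ let $a'\in\bM_v'$ be right multiplication by $a$ on $\cH_v=L^2(\bM_v)$. Then $\rho_v(a')\Omega=a\Omega$ and $\rho_v(a')^*\Omega=a^*\Omega$. For $x\in\bM$ we get
\[
\omega(xa)=\langle\rho_v(a')x\Omega,\Omega\rangle=\langle x\Omega,a^*\Omega\rangle=\omega(ax),
\]
so $\omega$ is a trace.

Let $z\in\bM$ be central and fix $v$. For every unitary $u\in\bM_v$ we have $uz\Omega=\rho_v(u')z\Omega$. Let $\zeta$ be the component of $z\Omega$ in a block of Proposition \ref{comm}(2), with $w=v$.

In case (a), $(u\ot1)\zeta=(1\ot u')\zeta$. So the reduced density operator of $\zeta$ on the first leg is a compact operator commuting with $\bM_v$. A II$_1$ factor has no non-zero finite-dimensional representation, so $\zeta=0$. In case (b), $\zeta$ is a central vector of $L^2(\bM_v)$. It is thus a multiple of $\xi_v$, which in this block is $\delta_r$ with $r\in G_{\Link(v)}$.

Hence $z\Omega$ vanishes at every $g$ that starts with $v$. As $v$ is arbitrary, $z\Omega\in\bC\Omega$ and $z$ is a scalar. So $\bM$ is a finite factor, and it is infinite-dimensional.
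\end{proof}

\subsubsection{Completely positive maps and the Haagerup property}

\begin{prop}\label{ucp}
Let $\varphi_v:\bM_v\to\bM_v$ be normal $\omega_v$-preserving ucp maps. There is a normal $\omega$-preserving ucp map $\varphi$ on $\bM$ such that $\varphi(a_1\cdots a_n)=\varphi_{v_1}(a_1)\cdots\varphi_{v_n}(a_n)$ for all reduced operators.
\end{prop}

\begin{proof}
By Stinespring's theorem, $\varphi_v=Q_v\pi_v(\cdot)|_{\cH_v}$ for a normal unital representation $\pi_v$ on some $\cK_v\supset\cH_v$. It sends centred elements to centred operators. Let $\widetilde\bM\subset\cB(\cK)$ be generated by the $\lambda_v\pi_v(\bM_v)$. By \eqref{vac}, Lemma \ref{unique} applies to the vector state of $\Omega$ and gives $\theta:\widetilde\bM\to\bM$.

By Proposition \ref{compress}, the normal ucp map $\Psi(x)=Qx|_\cH$ sends $\widetilde\bM$ into $\bM$ and is given by the required formula on reduced operators. Since
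\[
\|\Psi(x)\Omega\|\leq\|x\Omega\|=\|\theta(x)\Omega\|
\]
and $\Omega$ is separating for $\bM$, the map $\Psi$ kills $\ker\theta$. So $\Psi=\varphi\circ\theta$ with $\varphi$ normal and ucp. The formula shows that $\varphi$ preserves $\omega$.
\end{proof}

A von Neumann algebra with a faithful normal state $\omega$ has the \emph{Haagerup property} if there is a net of normal $\omega$-preserving ucp maps $\varphi$ whose GNS contractions $x\Omega\mapsto\varphi(x)\Omega$ are compact and tend strongly to $1$. This is equivalent to the other definitions in use and does not depend on the state; see \cite[Theorem 4.1]{CS} and \cite{OT}.

\begin{proof}[Proof of Theorem \ref{B}(1)]
If $\bM$ has the property, compose its approximating maps with the expectation onto $\bM_v$.

Conversely, let $\psi_v$ run through approximating maps for $\bM_v$. Fix a finite set $F\subset V$ and $0<t<1$. Put $\varphi_v=t\psi_v+(1-t)\omega_v(\cdot)1$ for $v\in F$, and $\varphi_v=\omega_v(\cdot)1$ otherwise. The GNS operator of $\varphi_v$ is $1\oplus T_v$ on $\bC\xi_v\oplus\cH_v^\circ$. Here $T_v$ is compact, $\|T_v\|\leq t$, and $T_v=0$ for $v\notin F$. By \eqref{vac}, the map $\varphi$ of Proposition \ref{ucp} has GNS operator
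\[
T=1\oplus\bigoplus T_{v_1}\ot\dots\ot T_{v_n}.
\]
The summands of length $n$ are compact of norm at most $t^n$, and only finitely many of them are non-zero. So $T$ is compact. Let $F\nearrow V$ and $t\to1$, and let each $\psi_v$ tend along its net. The contractions $T$ then tend to $1$ on elementary tensors, hence strongly.
\end{proof}

\section{Graph products of discrete quantum groups}\label{S3}

\subsection{Representations and the Haar state}

A compact quantum group $\bG$ amounts to a Hopf $*$-algebra $\Pol(\bG)$ spanned by the coefficients of its finite-dimensional unitary representations \cite{DK}. The coefficients of the irreducible representations $u^\alpha$, $\alpha\in\Irr(\bG)$, form a basis. The Haar state is faithful on $\Pol(\bG)$ and kills all these coefficients except $1$. Every state on $\Pol(\bG)$ has a bounded GNS representation.

Given $\bG_v$ with Haar states $\omega_v$ and GNS spaces $(\cH_v,\xi_v)$, put $\cA_v=\Pol(\bG_v)$ and $\cA_v^\circ=\ker\omega_v$. Let $\cA$ be the algebraic graph product of the $\cA_v$. The Hopf structure maps respect the commutation relations, so $\cA=\Pol(\bG)$ for a compact quantum group $\bG$. Its enveloping C$^*$-algebra is the universal one generated by those of the $\bG_v$ with commutation along edges. Thus $\bG$ is the graph product as defined in \cite{CF}.

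\begin{prop}\label{irr}
We have $\cA=\bC\oplus\bigoplus\cA_{v_1}^\circ\ot\dots\ot\cA_{v_n}^\circ$, with one non-empty reduced word from each shuffle class. The non-trivial irreducible representations of $\bG$ are, without repetition, the products $u^{\alpha_1}\ot\dots\ot u^{\alpha_n}$ over these words, with $\alpha_i\in\Irr(\bG_{v_i})$ non-trivial. The Haar state has GNS construction $(\cH,\Omega)$.
\end{prop}

\begin{proof}
The coefficients of the listed representations, together with $1$, span $\cA$. By \eqref{vac} they send $\Omega$ to linearly independent vectors, so they form a basis. Hence the listed representations are irreducible, pairwise inequivalent and exhaustive. The vector state of $\Omega$ kills their coefficients, so it is the Haar state.
\end{proof}

\subsection{The Haagerup property}

For a functional $\mu$ on $\Pol(\bG)$, let $\mu(u^\alpha)$ be the matrix obtained by applying $\mu$ entrywise. By \cite[Proposition 6.2]{DFSW}, $\widehat\bG$ has the Haagerup property if and only if there is a net of states $\mu$ on $\Pol(\bG)$ such that each function $\alpha\mapsto\|\mu(u^\alpha)\|$ vanishes at infinity, and $\mu(u^\alpha)\to1$ for every $\alpha$.

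The next lemma is the graph version of the conditionally free product of \cite{BLS}. Its last step is the familiar passage from completely positive multipliers to states, compare \cite{Da}.

\begin{lem}\label{state}
Let $\mu_v$ be states on $\cA_v$. Define a functional on $\cA$ by $\mu(1)=1$ and $\mu(a_1\cdots a_n)=\prod_i\mu_{v_i}(a_i)$ for reduced words and $a_i\in\cA_{v_i}^\circ$. Then $\mu$ is a state.
\end{lem}

\begin{proof}
Let $(\mathcal L_v,\sigma_v,\eta_v)$ be the GNS construction of $\mu_v$. Represent $\cA_v$ on $\cK_v=\cH_v\ot\mathcal L_v$ by $\pi_v=(\id\ot\sigma_v)\Delta$, and identify $\cH_v$ with $\cH_v\ot\eta_v$. The compression of $\pi_v$ to $\cH_v$ is $\varphi_v=(\id\ot\mu_v)\Delta$.

Put $\varphi=(\id\ot\mu)\Delta$ on $\cA$. Since $\Delta(\cA_v^\circ)\subset\cA_v^\circ\ot\cA_v^\circ$, the map $\varphi_v$ preserves $\cA_v^\circ$, and $\varphi(a_1\cdots a_n)=\varphi_{v_1}(a_1)\cdots\varphi_{v_n}(a_n)$ on reduced operators. By Proposition \ref{compress}, $\varphi$ is the compression to $\cH$ of the $*$-representation of $\cA$ on $\cK$ given by the $\lambda_v\pi_v$. So $\varphi$ is completely positive.

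For $x\in\cA$ write $1\ot x=\sum_j\Delta(y_j)(z_j\ot1)$, by taking $\sum_jz_j\ot y_j=(S^{-1}\ot\id)\Delta(x)$ with $S$ the antipode. Applying $\id\ot\mu$ to $(1\ot x)^*(1\ot x)$ gives $\mu(x^*x)1=\sum_{i,j}z_i^*\varphi(y_i^*y_j)z_j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
For one direction, restrict states to $\cA_v$. For the other, let $\nu_v$ run through approximating states for $\bG_v$. Fix a finite set $F\subset V$ and $0<t<1$. Put $\mu_v=t\nu_v+(1-t)\omega_v$ for $v\in F$, and $\mu_v=\omega_v$ otherwise. The state of Lemma \ref{state} satisfies
\[
\mu(u^{\alpha_1}\ot\dots\ot u^{\alpha_n})=\mu_{v_1}(u^{\alpha_1})\ot\dots\ot\mu_{v_n}(u^{\alpha_n}).
\]
If this has norm at least $\varepsilon>0$, then $t^n\geq\varepsilon$, all $v_i$ lie in $F$, and $\|\nu_{v_i}(u^{\alpha_i})\|\geq\varepsilon$ for all $i$. This leaves finitely many representations. For a fixed representation the matrix tends to $1$ as $F\nearrow V$, $t\to1$ and each $\nu_v$ tends along its net.
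\end{proof}

\section{Rapid Decay}\label{S4}

\subsection{Lengths}

A central length is a function $\ell:\Irr(\bG)\to[0,\infty)$ with $\ell(1)=0$, $\ell(\bar\alpha)=\ell(\alpha)$, and $\ell(\gamma)\leq\ell(\alpha)+\ell(\beta)$ whenever $\gamma\subset\alpha\ot\beta$. Let $\Pol_k(\bG)$ be the span of the coefficients of the $u^\alpha$ with $\ell(\alpha)\leq k$. Property (RD) means that for some $\ell$ and some polynomial $f$,
\[
\|x\|\leq f(k)\|x\|_2\qquad(k\in\mathbb N,\ x\in\Pol_k(\bG)),
\]
where the norms are the reduced C$^*$-norm and the GNS norm of the Haar state. This agrees with the definition in \cite{CF} by \cite[Proposition and Definition 3.5]{Ve}. We use two more facts due to Vergnioux. If $\widehat\bG$ has (RD), then the Haar state of $\bG$ is a trace \cite[Proposition 4.7]{Ve}. Polynomial growth, which by its definition bounds $\dim\Pol_k(\bG)$ polynomially, implies (RD) for the same length \cite[Proposition 4.4]{Ve}.

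Let $\ell_v$ be central lengths for the $\bG_v$. Adding $1$ to their values on non-trivial representations preserves (RD) and polynomial growth, so we assume that these values are at least $1$. Using Proposition \ref{irr}, put
\[
\ell(\alpha_1\ot\dots\ot\alpha_n)=\textstyle\sum_i\ell_{v_i}(\alpha_i).
\]
This is a central length for $\bG$. Symmetry is clear. To decompose a tensor product into irreducibles, one repeatedly shuffles two factors at the same vertex together, decomposes their product and drops trivial factors. No step increases the sum of the lengths.

\subsection{Permanence of (RD)}

Write $\bG_C$ for the graph product over $C\subset V$.

\begin{thm}\label{RD}
Let $\Gamma$ be finite. If $(\widehat\bG_C,\ell)$ has (RD) for every clique $C$, then $(\widehat\bG,\ell)$ has (RD).
\end{thm}

\begin{proof}
Let $f$ be a polynomial that works for all cliques. Vertices are cliques, so each $\omega_v$ is a trace. For $\alpha\in\Irr(\bG_v)$, the span of the coefficients of $\alpha$ and $\bar\alpha$ is closed under adjoints, so it has an orthonormal basis of self-adjoint elements. Together these form a basis $(b_h)_{h\in G_v}$ of $\cA_v$ with $b_e=1$. We use the vectors $\delta_h=b_h\xi_v$ in Section \ref{Hilb}.

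For a reduced expression $g=h_1\cdots h_n$ put $b_g=b_{h_1}\cdots b_{h_n}$, and put $b_g^\epsilon=b_{h_1}^\epsilon\cdots b_{h_n}^\epsilon$ for $\epsilon\in\{+,0,-\}$. Then $b_g\Omega=\delta_g$. The $b_g$ that lie in $\Pol_k(\bG)$ form an orthonormal basis of it, and they have $n\leq k$. The \emph{content} of $g$ is the vector in $\mathbb N^V$ that counts its letters at each vertex.

The operator $b_p^+$ sends $\delta_g$ to $\delta_{pg}$ if the concatenation $pg$ is reduced, and to $0$ otherwise. In the first case $p$ is determined by $pg$ and the content $(i_v)$ of $p$: it consists of the first $i_v$ letters at each vertex $v$. So, for $p$ of a fixed content, the $b_p^+$ are partial isometries with orthogonal ranges, and the row $(b_p^+)_p$ is a contraction. Since $(b_h^-)^*=b_h^+$ for each letter $h$, the column $(b_q^-)_q$ over a fixed content is a contraction too.

Let $x=\sum x_gb_g\in\Pol_k(\bG)$ and expand each $b_g$ by Lemma \ref{order}. Once sorted, each term is $b_p^+b_c^0b_q^-$, where $g=pcq$ and $c$ has one letter at each vertex of a clique $C$. Its \emph{type} is the triple of the contents of $p$, $c$ and $q$. There are at most $(k+1)^{3|V|}$ types. Each $g$ contributes at most one term of each type, because at every vertex the signs come in the order $+,0,-$.

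Fix a type, and with it the clique $C$. Let $P_C=\prod_{v\in C}P_v$. The terms of this type add up to
\[
X=\sum_{p,q}b_p^+\,P_C\,y_{p,q}\,P_C\,b_q^-,\qquad y_{p,q}=\sum_cx_{pcq}b_c\in\Pol_k(\bG_C),
\]
where only the triples $(p,c,q)$ that occur are summed. Each $x_g$ is used at most once, so $\sum_{p,q}\|y_{p,q}\|_2^2\leq\|x\|_2^2$. By Proposition \ref{comm}(1), the norm of $y_{p,q}$ on $\cH$ is its reduced norm for $\bG_C$. Now $X$ is the product of a contractive row, the matrix $[P_Cy_{p,q}P_C]_{p,q}$ and a contractive column. Hence
\[
\|X\|\leq\Big(\sum_{p,q}\|y_{p,q}\|^2\Big)^{1/2}\leq f(k)\|x\|_2 .
\]
Summing over the types gives $\|x\|\leq(k+1)^{3|V|}f(k)\|x\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2) and (3)]
In (3) every clique has at most one vertex, so Theorem \ref{RD} applies.

For (2) we check its hypothesis by induction on the size of the clique. Let $C=D\sqcup\{v\}$, and let $f$ be a polynomial that works for $\bG_D$ and $\bG_v$. Write $x\in\Pol_k(\bG_C)$ as $\sum_jx_j\ot c_j$, with $x_j\in\Pol_k(\bG_D)$ and $(c_j)$ an orthonormal basis of $\Pol_k(\bG_v)$. Then $\sum_j\|x_j\|^2\leq f(k)^2\|x\|_2^2$.

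If $\widehat\bG_v$ has polynomial growth, the Cauchy--Schwarz inequality gives
\[
\|x\|\leq f(k)\sum_j\|x_j\|\leq f(k)^2\big(\dim\Pol_k(\bG_v)\big)^{1/2}\|x\|_2 .
\]
If $\widehat\bG_v$ is a discrete group, take the $c_j$ to be left translations. Apply $x$ to a vector $\sum_s\zeta_s\ot\delta_s$ and use the triangle inequality in each coordinate $s$. This gives
\[
\|x\|\leq\Big\|\sum_j\|x_j\|\,c_j\Big\|\leq f(k)\Big(\sum_j\|x_j\|^2\Big)^{1/2}\leq f(k)^2\|x\|_2 .\qedhere
\]
\end{proof}

\end{document}
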